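\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\phi{\varphi}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\ebar}{\bar{e}}
\newcommand{\es}{\langle\rangle}
\newcommand{\const}{\mathbf{c}_{\es}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\Ax}{\mathrm{Ax}^\flat(L)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\qftp}{qftp}
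\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Borel complete expansions via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel complexity, flat structures, Baire category}

\begin{abstract}
We give a short proof of the theorem of Laskowski and Ulrich that the following are equivalent for $\phi\in L_{\omega_1,\omega}$: having a Borel complete expansion, having arbitrarily large flat models, having Ehrenfeucht--Mostowski flat models, and having a countable model $M$ such that $S_\infty$ divides $\Aut(M)$. Large flat models are obtained directly from a Borel reduction, by correcting the isomorphism relation on a meager set so that it becomes open. No forcing, absoluteness or Scott analysis is used.
\end{abstract}

\maketitle

\section{Introduction}

A countable structure $M$ is determined by the orbits of $\Aut(M)$ on finite tuples, once we record the quantifier-free type of each orbit and the projection maps between orbits. In \cite{LU}, Laskowski and Ulrich axiomatize data of this kind by a sentence $\Ax$, whose models they call \emph{flat structures}, and they translate each $L$-sentence $\phi$ into a sentence $\phi^\flat$ about flat structures. The sizes of the flat models of $\phi^\flat$ turn out to control the Borel complexity of the expansions of $\phi$. Their main result, \cite[Theorems 1.1 and 5.5]{LU}, is stated next and is proved in Section~\ref{sec:main}.

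\begin{theorem}[Laskowski--Ulrich]\label{main}
Let $L$ be countable and $\phi\in L_{\omega_1,\omega}$. These conditions are equivalent.
\begin{enumerate}
\item $\phi$ has a Borel complete expansion: some Borel complete $\psi\in (L')_{\omega_1,\omega}$, with $L'\supseteq L$ countable, implies $\phi$.
\item $\phi^\flat\wedge\Ax$ has arbitrarily large models.
\item $\phi^\flat\wedge\Ax$ admits Ehrenfeucht--Mostowski models.
\item There is a countable $M\models\phi$ such that $S_\infty$ divides $\Aut(M)$: some closed subgroup of $\Aut(M)$ maps onto $S_\infty$ by a continuous homomorphism.
\end{enumerate}
In \textup{(1)} one can always take $\psi=\phi$, with $L'\setminus L$ a single relation symbol.
\end{theorem}

The proof in \cite{LU}, which is the only one we know of, reaches (2) from (1) and from (4) through the theory of potential cardinality of \cite{URL}. For this, Hausdorff flat structures are shown to be absolute between forcing extensions and are matched with potential canonical Scott sentences. Starting from (4), one also needs to code closed subgroups and to reduce graph isomorphism to their conjugacy relation.

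None of this is needed here. We prove the single cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$, and the main point is the first arrow. For each ordinal $\alpha>0$, a Borel reduction gives a family of models $M_x$ indexed by the complete metric space $\alpha^\omega$. The relation $(M_x,\abar)\cong(M_y,\bbar)$ has the Baire property, so it agrees with an open relation off a meager set. The classes of that open relation form a flat structure, and different ordinals give non-isomorphic ones.

In Section~\ref{sec:flat} we say what it means for a family of models to \emph{cover} a flat structure and prove one lemma about coverings. It serves for $(1)\Rightarrow(2)$ and, when the family has one member, for $(3)\Rightarrow(4)$. Section~\ref{sec:construct} constructs the coverings for these two cases. From outside we use Morley's theorem, exactly as \cite{LU} does, the Borel completeness of linear orders \cite{FS}, and textbook facts on Baire category.

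Several ingredients are borrowed. The idea of applying Morley's theorem to flat structures and the outline of $(3)\Rightarrow(4)$ are from \cite{LU}, and the coloring of $\Q$ used there goes back to Hjorth \cite{Hjorth}. Our coverings add a parameter to the covering maps of \cite{LU}. Proposition~\ref{single} is the existence part of \cite[Proposition 3.7]{LU}, with a proof that avoids their generalized projections. The space $\alpha^\omega$ is a topological form of the collapse of $\alpha$, and the hypothesis of Proposition~\ref{family} is the counterpart of a pinned name, or virtual class, as in \cite{Hjorth,Kanovei,LZ}. In those terms Lemma~\ref{ordinals} is a standard example; see the survey \cite{Shani}. The step $(4)\Rightarrow(1)$ is a concrete case of the Mackey--Hjorth theorem, as quoted in \cite{Allison}, and its sets $D_n$ are a version for tuples of the absolutely indiscernible sets of \cite{LU2}; compare \cite{HMM}. Finally, Allison \cite{Allison} uses a rank function to characterize when $S_\infty$ divides a given group $\Aut(M)$. There the group is fixed in advance, whereas in $(1)\Rightarrow(4)$ the model $M$ has to be found.

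\subsection{Preliminaries}
All languages are countable. We write $\Mod_\omega(L)$ for the Polish space of $L$-structures on $\omega$; quantifier-free formulas with parameters define clopen subsets of it. A sentence $\psi$ is \emph{Borel complete} if isomorphism on every such space is Borel reducible to isomorphism on $\Mod_\omega(\psi)$.

A sentence $\psi$ of $L_{\omega_1,\omega}$ \emph{admits Ehrenfeucht--Mostowski models} if, for some countable Skolemized fragment containing $\psi$ in a possibly larger language, some model of $\psi$ is the Skolem hull of distinct elements $\langle b_q:q\in\Q\rangle$ that are order indiscernible for the fragment. This model is countable, and each $\tau\in\Aut(\Q,<)$ induces an automorphism $\hat\tau$ of it with $\hat\tau(b_q)=b_{\tau(q)}$.

\begin{fact}[Morley \cite{Morley}; see {\cite[Chapter 5]{Marker}}]\label{Morley}
A sentence of $L_{\omega_1,\omega}$ with arbitrarily large models admits Ehrenfeucht--Mostowski models.
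\end{fact}

A \emph{space} is a non-empty completely metrizable space, \emph{not necessarily separable}, and ``for generic $x$'' means ``for comeager many $x$''. Comeager subsets of a space are dense. Finite products and dense $G_\delta$ subsets of spaces are spaces. Passing to a dense $G_\delta$ does not change what holds generically, and the product of a meager set with a space is meager. The Kuratowski--Ulam theorem fails in this generality and will not be used.

\begin{fact}[{\cite[8.38 and 29.14]{Kechris}}]\label{Baire}
Let $X$ be a space and $Y$ a Polish space.
\begin{enumerate}
\item Each Borel map $X\to Y$ has a continuous restriction to a dense $G_\delta$.
\item The subsets of $X$ with the Baire property are closed under the Souslin operation. In particular, the preimage of an analytic set under a continuous map $X\to Y$ has the Baire property.
\end{enumerate}
\end{fact}

Suppose $A\subseteq X$ differs from an open set $W$ by a meager set. Then $A$ is comeager in an open set $O$ if $O\subseteq\overline W$, and otherwise it is meager in the non-empty open set $O\setminus\overline W$. Thus the interior of $\overline W$ is the largest open set in which $A$ is comeager. We denote it by $A^*$. It too differs from $A$ by a meager set.

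\section{Flat structures and their coverings}\label{sec:flat}

We begin by recalling Definitions 2.5, 2.6 and 3.1 of \cite{LU}. The language $L^\flat$ has a constant $\const$, unary predicates $U_n$ for $n\in\omega$, a unary predicate $\theta^\flat$ on $U_n$ for each finitary quantifier-free $L$-formula $\theta(v_0,\dots,v_{n-1})$, and a function $U_n\to U_k$ for each injection $s:k\to n$. We write this function as $\bb\mapsto\bb\res s$, to match the notation $\abar\res s=(a_{s(0)},\dots,a_{s(k-1)})$ for subtuples. For $\ba\in U_k$ and $\bb\in U_n$, let $\ba\le\bb$ mean that $k\le n$ and $\ba=\bb\res(0,\dots,k-1)$, and let $\Delta_\bb$ be the set of quantifier-free $\theta(v_0,\dots,v_{n-1})$ such that $\theta^\flat(\bb)$ holds.

Each formula $\theta(v_0,\dots,v_{n-1})$ of $L_{\omega_1,\omega}$ has a translation $\theta^\flat(z)$, to be evaluated on $U_n$. The translation commutes with negation and conjunction, and
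\[(\exists v_n\theta)^\flat(z)\ :=\ \exists w\,\bigl(U_{n+1}(w)\wedge z\le w\wedge\theta^\flat(w)\bigr).\]
For a sentence $\phi$, we abbreviate $\phi^\flat(\const)$ to $\phi^\flat$.

\begin{definition}
An $L^\flat$-structure is \emph{flat} if it satisfies the conjunction $\Ax$ of the following axioms, in which $s$ and $t$ range over injections.
\begin{itemize}
\item[(A1)] The $U_n$ partition the universe, $U_0=\{\const\}$, $\bb\res\mathrm{id}=\bb$, and $(\bb\res s)\res t=\bb\res(s\circ t)$.
\item[(A2)] Each $\Delta_\bb$ is the quantifier-free type of a tuple in some $L$-structure, and $\theta(v_0,\dots,v_{k-1})\in\Delta_{\bb\res s}$ iff $\theta(v_{s(0)},\dots,v_{s(k-1)})\in\Delta_\bb$.
\item[(A3)] If $s,t:k\to n$, $\bb\in U_n$, and $(v_{s(i)}=v_{t(i)})\in\Delta_\bb$ for all $i<k$, then $\bb\res s=\bb\res t$.
\item[(A4)] If $\ba\in U_k$, $\ba\le\bb\in U_n$ and $\ba\le\bc\in U_{k+\ell}$, then some $\bd\in U_{n+\ell}$ satisfies $\bb\le\bd$ and $\bd\res(0,\dots,k-1,n,\dots,n+\ell-1)=\bc$.
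\item[(A5)] $\sigma^\flat$ holds when $\sigma$ is $\forall v_0\exists v_1(v_0=v_1)$, and when $\sigma$ is $\forall\bar v\,\exists v_k(v_k=F(\bar v))$ for a $k$-ary function symbol $F\in L$. Constants are the case $k=0$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\B$ be an $L^\flat$-structure satisfying (A1), and let $X$ be a space. A \emph{covering} $(M_x,\pi_x)_{x\in X}$ of $\B$ consists of $L$-structures $M_x$ on one countable universe, and maps $\pi_x$ sending $n$-tuples of that universe into $U_n$ for all $n$, such that for every tuple $\abar$ and every $x\in X$:
\begin{itemize}
\item[(C1)] $\Delta_{\pi_x(\abar)}=\qftp_{M_x}(\abar)$, and $\pi_x(\abar\res s)=\pi_x(\abar)\res s$ for all injections $s$;
\item[(C2)] $\pi_{x'}(\abar)=\pi_x(\abar)$ for all $x'$ in some neighborhood of $x$;
\item[(C3)] if $\pi_x(\abar)\le\bc$, then every neighborhood of $x$ contains an $x'$ with $\pi_{x'}(\abar\cbar)=\bc$ for some $\cbar$.
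\end{itemize}
When $X$ is a point, we just say that $(M,\pi)$ covers $\B$.
\end{definition}

Taking $\abar$ empty in (C3), we see that every element of $\B$ has the form $\pi_x(\cbar)$.

\begin{lemma}\label{cover}
Suppose $(M_x,\pi_x)_{x\in X}$ covers $\B$.
\begin{enumerate}
\item Given $\theta(\bar v)\in L_{\omega_1,\omega}$ and $\abar$, for generic $x$ we have $M_x\models\theta(\abar)$ iff $\B\models\theta^\flat(\pi_x(\abar))$.
\item $\B$ is flat.
\item If $(N_y,\rho_y)_{y\in Y}$ also covers $\B$, then for generic $(x,y)\in X\times Y$ there is an isomorphism $g:M_x\to N_y$ with $\rho_y(g\abar)=\pi_x(\abar)$ for all $\abar$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We induct on $\theta$. The quantifier-free case is (C1), and negations and countable conjunctions are immediate. For $\exists v_n\theta$, consider
\begin{align*}
O&=\{x:\B\models(\exists v_n\theta)^\flat(\pi_x(\abar))\},\\
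O'&=\{x:\B\models\theta^\flat(\pi_x(\abar c))\text{ for some }c\}.
\end{align*}
The set $O'$ is contained in $O$ by (C1), open by (C2), and dense in $O$ by (C3). So $O\setminus O'$ is nowhere dense. There are countably many $c$, so by induction a generic $x$ lies in $O'$ iff $M_x\models\exists v_n\theta(\abar,v_n)$.

(2) As every element is some $\pi_x(\abar)$, (C1) gives (A2) and (A3). The sentences $\sigma$ in (A5) are valid, so (1) gives (A5). For (A4), write $\bb=\pi_x(\abar\bbar)$ with $\ba=\pi_x(\abar)$. By (C2) and (C3) there are $x'$ and $\cbar$ with $\pi_{x'}(\abar\bbar)=\bb$ and $\pi_{x'}(\abar\cbar)=\bc$. Take $\bd=\pi_{x'}(\abar\bbar\cbar)$.

(3) For fixed $\abar,\bbar,c$, the set of $(x,y)$ such that
\[\pi_x(\abar)\ne\rho_y(\bbar)\quad\text{or}\quad\pi_x(\abar c)=\rho_y(\bbar d)\text{ for some }d\]
is open by (C2), and it is dense by (C3) for the second covering. The same holds with the coverings exchanged. So for generic $(x,y)$, the pairs $(\abar,\bbar)$ with $\pi_x(\abar)=\rho_y(\bbar)$ form a back-and-forth system between $M_x$ and $N_y$ containing the empty pair. Use it to build an isomorphism $g$, listing each element of $M_x$ infinitely often. Every tuple of $M_x$ is a subtuple of an initial segment of this list, so $\rho_y(g\abar)=\pi_x(\abar)$ for all $\abar$ by (C1).
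\end{proof}

\section{Constructing coverings}\label{sec:construct}

\subsection{From a countable flat structure to a model}

\begin{proposition}\label{single}
Every countably infinite flat structure $\B$ is covered by a single pair $(M,\pi)$.
\end{proposition}

\begin{proof}
We first restate (A4) for an arbitrary injection $s:k\to n$.
\begin{itemize}
\item[$(*)$] If $\bb\in U_n$ and $\bb\res s\le\bc\in U_{k+\ell}$, then some $\bd\in U_{n+\ell}$ satisfies $\bb\le\bd$ and $\bd\res(s^\frown(n,\dots,n+\ell-1))=\bc$.
\end{itemize}
To see this, extend $s$ to a permutation $u$ of $n$, and extend $u$ by the identity to a permutation $\hat u$ of $n+\ell$. Apply (A4) to $\bb\res u$ and $\bc$ over $\bb\res s$ to get $\bd'$. By (A1), $\bd=\bd'\res\hat u^{-1}$ works.

List the pairs $(s,\bc)$, where $s$ is a finite injective sequence from $\omega$ and $\bc\in\B$, so that each occurs infinitely often. Build $\const=\bb_0\le\bb_1\le\cdots$ by applying $(*)$ to $\bb_i$ and the $i$th pair if $\bb_i\res s$ is defined and $\bb_i\res s\le\bc$, and by putting $\bb_{i+1}=\bb_i$ otherwise. Say $\bb_i\in U_{n_i}$. Since $\B\ne U_0$, the pairs with $s$ empty ensure that $n_i\to\infty$. So for each $s$ we may let $\rho(s)$ be the eventual value of $\bb_i\res s$. By construction:
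\begin{itemize}
\item[$(**)$] If $\rho(s)\le\bc$, then $\rho(s^\frown t)=\bc$ for some $t$, whose entries can be taken above any given bound.
\end{itemize}

By (A2) and compactness, some sequence $\ebar=(e_j:j\in\omega)$ in some $L$-structure realizes $\bigcup_i\Delta_{\bb_i}$, and then $\qftp(\ebar\res s)=\Delta_{\rho(s)}$ for all $s$. Let $M=\{e_j:j\in\omega\}$. By $(**)$ and the first sentence in (A5), each element of $M$ occurs infinitely often in $\ebar$. Hence every finite tuple from $M$, even one with repetitions, is $\ebar\res s$ for an injective $s$. By $(**)$ and the rest of (A5), $M$ is therefore a substructure. Put $\pi(\ebar\res s)=\rho(s)$. This is well defined by (A3). It satisfies (C1) by (A1) and the choice of $\ebar$, and (C3) by $(**)$.
\end{proof}

\subsection{From a family of models to a flat structure}

The next proposition takes the place of potential canonical Scott sentences. When $X$ is a point, it just produces the flat structure of orbits.

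\begin{proposition}\label{family}
Let $x\mapsto M_x$ be a Borel map from a space $X$ to $\Mod_\omega(L)$ such that $M_x\cong M_y$ for generic $(x,y)\in X^2$. Then there are a dense $G_\delta$ set $X'\subseteq X$ and maps $\pi_x$ such that $(M_x,\pi_x)_{x\in X'}$ covers some flat structure.
\end{proposition}

\begin{proof}
By Fact~\ref{Baire}(1) we may assume that $x\mapsto M_x$ is continuous. For tuples $\abar,\bbar$ of equal length,
\[I_{\abar,\bbar}=\{(x,y)\in X^2:(M_x,\abar)\cong(M_y,\bbar)\}\]
has the Baire property by Fact~\ref{Baire}(2). Define
\[(x,\abar)\approx(y,\bbar)\quad\text{iff}\quad(x,y)\in I^*_{\abar,\bbar}.\]
This relation is open in $(x,y)$, is symmetric, and passes to subtuples. It implies $\qftp_{M_x}(\abar)=\qftp_{M_y}(\bbar)$, which is a closed condition holding on $I_{\abar,\bbar}$. As there are only countably many tuples, we can fix a comeager $C\subseteq X^2$ such that each $(x,y)\in C$ satisfies $M_x\cong M_y$ and, for all $\abar,\bbar$,
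\begin{equation}\tag{$\dagger$}
(x,\abar)\approx(y,\bbar)\quad\text{iff}\quad(M_x,\abar)\cong(M_y,\bbar).
\end{equation}

We claim that $\approx$ is transitive. Given $(x,\abar)\approx(y,\bbar)\approx(z,\cbar)$, choose open neighborhoods $O_1,O_2,O_3$ of $x,y,z$ with $I_{\abar,\bbar}$ comeager in $O_1\times O_2$ and $I_{\bbar,\cbar}$ comeager in $O_2\times O_3$. If $I_{\abar,\cbar}$ were not comeager in $O_1\times O_3$, it would be meager in a non-empty open box $O_1'\times O_3'\subseteq O_1\times O_3$. A generic point of $O_1'\times O_2\times O_3'$ would then violate the transitivity of isomorphism. This proves the claim.

Let $X'$ be the $G_\delta$ set of those $x$ with $(x,\abar)\approx(x,\abar)$ for all $\abar$. If $(x,y)\in C$, then by $(\dagger)$ each $(x,\abar)$ is related to some $(y,\bbar)$, and hence to itself. Thus $X'$ contains the first projection of $C$, so it is dense.

Now $\approx$ is an equivalence relation on $X'\times\omega^{<\omega}$. Let $\B$ be the quotient, let $\pi_x(\abar)$ be the class of $(x,\abar)$, and let $U_n$ consist of the classes with $\abar\in\omega^n$. Take the two equations in (C1) as the definitions of the remaining predicates and functions; we saw above that they do not depend on representatives. As $I_{\es,\es}$ is comeager, $U_0$ has exactly one element, which we call $\const$. So (A1) and (C1) hold, and (C2) holds because $\approx$ is open.

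For (C3), let $O\ni x$ be open and suppose $\pi_x(\abar)\le\bc$. Write $\bc=\pi_y(\bbar\dbar)$ with $(x,\abar)\approx(y,\bbar)$. The conditions
\[x'\in O,\qquad(x',\abar)\approx(y',\bbar),\qquad(y',\bbar\dbar)\approx(y,\bbar\dbar)\]
on $(x',y')$ define an open neighborhood of $(x,y)$, so some $(x',y')\in C$ satisfies them. By $(\dagger)$ there is an isomorphism $(M_{x'},\abar)\to(M_{y'},\bbar)$. Let $\cbar$ be the preimage of $\dbar$. Then $x'\in X'$, and $(\dagger)$ gives $(x',\abar\cbar)\approx(y',\bbar\dbar)$, so $\pi_{x'}(\abar\cbar)=\bc$. Thus we have a covering, and $\B$ is flat by Lemma~\ref{cover}(2).
\end{proof}

\section{Borel complete expansions and $S_\infty$}\label{sec:main}

It remains to choose inputs for a Borel reduction. For an ordinal $\alpha>0$, regard $\alpha^\omega$ as a product of discrete spaces. For $x\in\alpha^\omega$, let $P_x$ be the structure on $\omega$ with the binary relation $\{(i,j):x(i)\le x(j)\}$. The map $x\mapsto P_x$ is continuous.

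\begin{lemma}\label{ordinals}
Let $0<\alpha\le\beta$. For generic $(x,y)\in\alpha^\omega\times\beta^\omega$, we have $P_x\cong P_y$ if and only if $\alpha=\beta$.
\end{lemma}

\begin{proof}
For $i,m\in\omega$, each of the following conditions is open and dense:
\begin{itemize}
\item $x(i)=y(j)$ for some $j>m$;
\item if $y(i)<\alpha$, then $y(i)=x(j)$ for some $j>m$;
\item if $\alpha<\beta$, then $\alpha\in\ran(y)$.
\end{itemize}
Suppose all of them hold. Then $\ran(x)=\ran(y)\cap\alpha$, and both $x$ and $y$ take each value in this set infinitely often. If $\alpha=\beta$, it follows that $x$ is a rearrangement of $y$, so $P_x\cong P_y$. If $\alpha<\beta$, then $\ran(x)$ is a proper initial segment of the well-order $\ran(y)$. The two ranges have different order types, so $P_x\not\cong P_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$: Let $f$ be a Borel reduction from structures with one binary relation to $\Mod_\omega(\psi)$, and put $M_x=f(P_x)$. Lemma~\ref{ordinals} then holds with $M_x,M_y$ in place of $P_x,P_y$. So for each $\alpha>0$, Proposition~\ref{family} gives a flat $(L')^\flat$-structure $\B_\alpha$ with a covering $(M_x,\pi^\alpha_x)_{x\in X_\alpha}$, where $X_\alpha$ is a dense $G_\delta$ in $\alpha^\omega$. Every $M_x$ satisfies $\phi$, so $\B_\alpha\models\phi^\flat$ by Lemma~\ref{cover}(1).

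If $\B_\alpha\cong\B_\beta$, then $M_x\cong M_y$ for generic $(x,y)\in X_\alpha\times X_\beta$ by Lemma~\ref{cover}(3), and so $\alpha=\beta$. For infinite $\kappa$ there are at most $2^\kappa$ isomorphism types of $(L')^\flat$-structures of size at most $\kappa$. Hence $|\B_\alpha|>\kappa$ for some $\alpha<(2^\kappa)^+$. The $L^\flat$-reduct of this $\B_\alpha$ is a model of $\phi^\flat\wedge\Ax$.

\smallskip
$(2)\Rightarrow(3)$: This is Fact~\ref{Morley}.

\smallskip
$(3)\Rightarrow(4)$: Let $\B$ be the $L^\flat$-reduct of an Ehrenfeucht--Mostowski model over $\langle\bb_q:q\in\Q\rangle$. By indiscernibility, all $\bb_q$ lie in the same $U_k$. By Proposition~\ref{single} some $(M,\pi)$ covers $\B$, and $M\models\phi$ by Lemma~\ref{cover}(1). Split $\Q$ into dense sets $Q_n$, $n\in\omega$, and let
\[D_n=\{\abar\in M^k:\pi(\abar)=\bb_q\text{ for some }q\in Q_n\}.\]
These sets are non-empty and pairwise disjoint. The automorphisms of $M$ preserving the relation $\bigcup_n D_n\times D_n$ form a closed subgroup $H$, and $g[D_n]=D_{h(g)(n)}$ defines a homomorphism $h:H\to S_\infty$. It is continuous, since $h(g)(n)$ is determined by the image under $g$ of one tuple from $D_n$.

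Given $\sigma\in S_\infty$, going back and forth produces $\tau\in\Aut(\Q,<)$ with $\tau[Q_n]=Q_{\sigma(n)}$ for all $n$. Both $(M,\hat\tau\circ\pi)$ and $(M,\pi)$ cover $\B$, so Lemma~\ref{cover}(3) gives $g\in\Aut(M)$ with $\pi(g\abar)=\hat\tau(\pi(\abar))$ for all $\abar$. Then $g\in H$ and $h(g)=\sigma$. Thus $h$ is onto.

\smallskip
$(4)\Rightarrow(1)$: Let $H\le\Aut(M)$, and let $h:H\to S_\infty$ be a continuous, surjective homomorphism. Then $M$ is infinite, so we may take its universe to be $\omega$. By continuity there is a tuple $\abar\in M^k$ such that $h(g)(0)=0$ whenever $g\in H$ fixes $\abar$. Put
\[D_n=\{g\abar:g\in H,\ h(g)(0)=n\}.\]
These sets are non-empty because $h$ is onto, and pairwise disjoint by the choice of $\abar$. Also $g[D_n]=D_{h(g)(n)}$ for $g\in H$. For a linear order $J=(\omega,\le_J)$, expand $M$ by the $2k$-ary relation
\[R_J=\bigcup\{D_m\times D_n:m\le_J n\}.\]
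The map $J\mapsto(M,R_J)$ is continuous. If $\sigma:J\to J'$ is an isomorphism, then any $g\in h^{-1}(\sigma)$ is an isomorphism $(M,R_J)\to(M,R_{J'})$. Conversely, $R_J$ is a preorder on $\{\bbar\in M^k:R_J(\bbar,\bbar)\}$ whose quotient order is isomorphic to $J$, so $(M,R_J)\cong(M,R_{J'})$ implies $J\cong J'$. Linear orders are Borel complete \cite{FS}. Hence so is $\phi$, viewed as a sentence of $L\cup\{R\}$. This also proves the last assertion of the theorem.
\end{proof}

\section{An application}

In $(1)\Rightarrow(2)$, the reduction was evaluated only at the structures $P_x$. These are prewellorders, that is, total preorders with well-ordered quotient. So the same proof gives the following statement, which is in the spirit of Hjorth's theorem in \cite{Hjorth}.

\begin{corollary}
Suppose $L'\supseteq L$, and $f$ is a Borel map from binary relations on $\omega$ to $L'$-structures on $\omega$ satisfying $\phi$. If $P\cong P'\Leftrightarrow f(P)\cong f(P')$ for all prewellorders $P,P'$, then $\phi$ has a Borel complete expansion.\qed
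\end{corollary}

\end{document}
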